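# Second laws of generalized hydrodynamics: reachable states and extractable work of the one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized hydrodynamics (GHD) describes one-dimensional (1D) Bose gases in the external potentials used in ultracold atom experiments. We determine what such potentials can do to the repulsive Lieb-Liniger gas at the Euler scale, at every coupling. One state can be steered arbitrarily close to another, in the coarse-grained sense, if and only if its occupation function majorizes that of the other. Any prescribed time suffices. The known conserved quantities of trapped GHD are therefore complete. We then obtain the exact maximal work that can be extracted from any state. The state left behind is unique and solves a Yang-Yang equation whose chemical potential depends on the occupation level. It is nonlinearly stable, which yields open sets of initial states that never thermalize, even after coarse graining.

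## I. Introduction

The exact theory of the 1D Bose gas began in 1963 with the Bethe ansatz solution of Lieb and Liniger [1], and Yang and Yang obtained its thermodynamics in 1969 [2]. In 2006 the quantum Newton's cradle [3] showed that such a gas can oscillate in a trap for a very long time without equilibrating. This observation stimulated the development of GHD [4,5], which was extended to external potentials [6] and tested in the laboratory [7,8]. The review of Guan and He [9] describes these advances. It highlights the question of whether the gas reaches a Gibbs state, and it lists heat engines and refrigeration among the open directions. Both topics lead to one problem: which states can external potentials produce from a given state?

For noninteracting particles the answer is known. Liouville's theorem limits cooling [10], and the least accessible energy is found by Gardner's rearrangement of the phase-space density [11]. In 2025 Kazandjian, Pozzoli and Sigalotti [12] proved small-time approximate controllability of the linear Liouville equation between densities with the same distribution of values. Work extraction from generalized Gibbs states of free fermions was studied in [13].

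For the interacting gas, Caux *et al.* [14] found a one-parameter family of quantities conserved by GHD in a trap; see also [15] for hard rods. They pointed out that coarse graining destroys these conservation laws. Bulchandani [16] constructed non-thermal stationary states of trapped hard rods and noted that the construction extends to other models. Hübner and Doyon [17] proved existence and uniqueness for GHD without a potential. To our knowledge it has remained unknown whether further constraints exist, how much work can be extracted, and whether the non-thermal stationary states are stable.

This article settles these three questions for the Euler-scale equation, which we take as the model throughout. Section II states the results and Section III prepares the tools. Section IV constructs the protocols, and Section V treats work and stability.

## II. Lieb-Liniger gas at the Euler scale

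### States and protocols

With $\hbar=m=1$ and $c>0$, the Hamiltonian is

$$H=-\frac12\sum_i\partial_{x_i}^2+c\sum_{i<j}\delta(x_i-x_j)+\sum_iV(x_i,t).\tag{1}$$

Write $z=(x,\theta)$ for position and rapidity. Let $\varphi(\theta)=2c/(c^2+\theta^2)$ and $a=\varphi/2\pi$, and let $*$ denote convolution in $\theta$. A quasiparticle density $\rho(z)$ has density of states and occupation

$$\rho_s=\frac1{2\pi}+a*\rho,\qquad n=\rho/\rho_s.\tag{2}$$

A *state* is a measurable $\rho$ with $0\le n\le1$ and $\|\rho\|:=\int(1+|z|^2)|\rho|\,dz<\infty$. Its particle number is $N=\int\rho$, and initial states have $N>0$. The GHD equation reads [6]

$$\partial_t\rho+\partial_x(v\rho)=(\partial_xV)\,\partial_\theta\rho,\qquad v\rho_s=\frac{\theta}{2\pi}+a*(v\rho).\tag{3}$$

We use two operations.

- A *flight* is evolution with $V=0$ for a positive time. It is constructed for all states in Section III.
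- A *kick* is a pulse $\partial_xV=-u(x)\delta(t)$ with $u\in C_c^\infty$. It transports $\rho$ by $(x,\theta)\mapsto(x,\theta+u(x))$.

A *protocol* is a finite sequence of kicks and flights. Its duration is the total flight time.

Convergence in $\|\cdot\|$ is called *strong*. Convergence of $\int\chi\rho$ for all continuous $\chi$ of at most quadratic growth is called *weak*. Weak convergence is the coarse-grained notion, and it includes convergence of the energy.

For $0<\nu<1$ define

$$m_\rho(\nu)=\int_{\{n>\nu\}}\rho_s\,dz,\qquad M_\rho(\nu)=\int(\rho-\nu\rho_s)_+\,dz=\int_\nu^1m_\rho.\tag{4}$$

We call $m_\rho$ the *spectrum* of $\rho$. It counts the Bethe levels filled above $\nu$, and it encodes the conserved quantities of [14]. We write $\sigma\prec\rho$, and say that $\rho$ *majorizes* $\sigma$, if the particle numbers agree and $M_\sigma\le M_\rho$ on $(0,1)$.

### Main results

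**Theorem 1.** *Let $\rho,\sigma$ be states and let $\tau>0$. There are protocols $P_k$ of duration at most $\tau$ such that*

1. *$P_k\rho\to\sigma$ weakly, if and only if $\sigma\prec\rho$;*
2. *$P_k\rho\to\sigma$ strongly, if and only if $m_\sigma=m_\rho$.*

In particular, every strongly continuous functional conserved by all protocols depends only on the spectrum.

Now fix a continuous trap $U\ge0$ with $x^2/C-C\le U(x)\le C(1+x^2)$. Its shape in any bounded region is arbitrary. Put $w=\theta^2/2+U(x)$ and $E[\rho]=\int w\rho$. A protocol that starts and ends in this trap extracts the work $E[\rho]-E[P\rho]$.

Let $\nu_0=\operatorname{ess\,sup}n$. For $\mu\in L^2(0,\nu_0)$ consider

$$\varepsilon=w-a*G_\mu(\varepsilon),\qquad G_\mu(e)=\int_0^{\nu_0}(\mu(\nu)-e)_+\,d\nu.\tag{5}$$

We show in Section V that (5) has a unique solution with $w-\varepsilon$ bounded. Set $\mathcal P[\mu]=\frac1{2\pi}\int G_\mu(\varepsilon)\,dz$, and let $\sigma^\mu$ be the state with occupation $|\{\nu:\mu(\nu)>\varepsilon(z)\}|$.

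For $\nu_0=1$ and $\mu(\nu)=\mu_0+T\ln\frac{1-\nu}{\nu}$, one finds $G_\mu(e)=T\ln(1+e^{(\mu_0-e)/T})$. Then (5) is the Yang-Yang equation in the local density approximation. These $\sigma^\mu$, with $T\ge0$, are the *Gibbs states*.

**Theorem 2.** *The energy has exactly one minimizer $\rho_*$ on $\{\sigma\prec\rho\}$, called the passive state. It has the same spectrum as $\rho$. It equals $\sigma^\mu$ for a nonincreasing $\mu$ satisfying*

$$\int_{\{\varepsilon<\mu(\nu)\}}\sigma^\mu_s\,dz=m_\rho(\nu).\tag{6}$$

*The supremum of the work extracted by protocols of duration at most $\tau$ is, for every $\tau>0$,*

$$E[\rho]-E[\rho_*]=E[\rho]-\max_{\mu\in L^2}\Big\{\int_0^{\nu_0}\mu\,m_\rho\,d\nu-\mathcal P[\mu]\Big\}.\tag{7}$$

**Theorem 3.** *Let $\rho_*$ be a passive state and let $\delta'>0$. There is $\delta>0$ with the following property. If $\|\rho-\rho_*\|<\delta$, then every state $\sigma\prec\rho$ with $E[\sigma]\le E[\rho]$ satisfies $\|\sigma-\rho_*\|<\delta'$. If $\rho_*$ is not a Gibbs state and $\delta$ is small, these $\sigma$ stay a fixed positive distance from all Gibbs states.*

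The states $\sigma$ in Theorem 3 include the whole evolution of $\rho$ in the trap, its time averages and its weak limit points.

## III. Generalized hydrodynamics in free coordinates

For $\Lambda\ge c$, every translate of $a$ has weight at least $c/2\Lambda$ outside $[-\Lambda,\Lambda]$. Hence, for $d\in L^1(\mathbb R)$,

$$\int_{|\theta|\le\Lambda}|a*d|\le\Big(1-\frac c{2\Lambda}\Big)\|d\|_1.\tag{8}$$

In particular, if $0\le d\le\delta+a*d$ with a constant $\delta$, then

$$\|d\|_1\le\frac{2\Lambda}c\Big(2\Lambda\delta+\int_{|\theta|>\Lambda}d\Big).\tag{9}$$

It is convenient to label the quasiparticles. A *configuration* is a pair $(x,\theta)$ of $L^2$ functions on a measure space of total mass $N$. Its *law* is the image measure in the plane. At fixed $N$, weak convergence is convergence in the quadratic Wasserstein metric. By Skorokhod's theorem, it is equivalent to $L^2$ convergence of suitable configurations. Define

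$$B[x,\theta](\omega)=\frac12\int\operatorname{sgn}\big(x(\omega)-x(\omega')\big)\,\varphi\big(\theta(\omega)-\theta(\omega')\big)\,d\omega',\qquad |B|\le N/c.$$

The convex structure behind the next lemma appears for finitely many wave packets in [18]. The proof is the standard argument for monotone operators.

**Lemma 1.**

(a) *If $x'+B[x',\theta]=x+B[x,\theta]+e$, then $\int\Gamma(x'-x)\le\int\Gamma(e)$ for every convex $C^1$ function $\Gamma$ whose derivative grows at most linearly.*

(b) *If $(x_k,\theta_k)\to(x,\theta)$ in measure and the law of $x$ has no atoms, then $B[x_k,\theta_k]\to B[x,\theta]$ in $L^2$.*

(c) *If $\theta_k\to\theta$ in measure and $x_k+B[x_k,\theta_k]\to x+B[x,\theta]$ in $L^2$, then $x_k\to x$ in $L^2$.*

*Proof.* Put $d=x'-x$. Symmetrizing in $\omega,\omega'$ gives

$$\int\Gamma'(d)(e-d)=\frac14\iint\big[\Gamma'(d(\omega))-\Gamma'(d(\omega'))\big]\big[\operatorname{sgn}(x'(\omega)-x'(\omega'))-\operatorname{sgn}(x(\omega)-x(\omega'))\big]\varphi.$$

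Each bracket vanishes or has the sign of $d(\omega)-d(\omega')$, so the integral is nonnegative. Then $\Gamma(e)\ge\Gamma(d)+\Gamma'(d)(e-d)$ gives (a). Part (b) is bounded convergence. For (c), bounded convergence gives $B[x_k,\theta_k]-B[x_k,\theta]\to0$ in $L^2$, and we apply (a) with $\Gamma(d)=d^2$. ∎

Following Doyon, Spohn and Yoshimura [19], introduce

$$X_\rho(x,\theta)=x+\frac12\int\operatorname{sgn}(x-y)\,\varphi(\theta-\alpha)\,\rho(y,\alpha)\,dy\,d\alpha.$$

Then $\partial_xX_\rho=2\pi\rho_s\ge1$ and $|X_\rho-x|\le N/c$. Define $f=\Phi\rho$ by $f(X_\rho(x,\theta),\theta)=n(x,\theta)$. For any configuration with law $\rho$, the pair $(x+B[x,\theta],\theta)$ has law $f/2\pi$. Moreover,

$$\int(f-\nu)_+\,dz=2\pi M_\rho(\nu).\tag{10}$$

The next lemma adapts the fixed-point method of [17] to our class of states.

**Lemma 2.** *$\Phi$ is a bijection from the states onto $\mathcal F=\{f:0\le f\le1,\ \|f\|<\infty\}$.*

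*Proof.* Injectivity follows from Lemma 1(a), using $(X,\theta)$ as the label.

Given $f\in\mathcal F$, set $F(X,\alpha)=\frac12\int\operatorname{sgn}(X-Y)f(Y,\alpha)\,dY$ and $\bar f(\alpha)=\int f(Y,\alpha)\,dY$. The function $F$ is nondecreasing and 1-Lipschitz in $X$, with $|F|\le\bar f/2$. Iterate the equation

$$X(x,\theta)=x+\int a(\theta-\alpha)F(X(x,\alpha),\alpha)\,d\alpha,$$

starting from $x-\|\bar f\|_1/2\pi c$. The iterates increase to a solution for which $X-x$ is bounded and nondecreasing in $x$.

For a finite union $I$ of disjoint intervals, let $d(\alpha)$ be the total increment of $F(X(\cdot,\alpha),\alpha)$ over $I$. Then $0\le d\le|I|+a*d$ and $d\le\bar f$. By (9), $\|d\|_1\le C(\Lambda^2|I|+\Lambda^{-1})$. The increment of $X(\cdot,\theta)$ over $I$ is at most $|I|+\|d\|_1/\pi c$, so $X(\cdot,\theta)$ is absolutely continuous.

Put $\rho=f(X,\theta)\,\partial_xX/2\pi$. A change of variables gives $X=X_\rho$. Thus $\rho$ is a state and $\Phi\rho=f$. ∎

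The flight of duration $t$ replaces $\Phi\rho$ by $(\Phi\rho)(X-\theta t,\theta)$. For configurations it reads

$$x'+B[x',\theta]=x+B[x,\theta]+\theta t.\tag{11}$$

Classical solutions of (3) with $V=0$ that decay at infinity have this form. Indeed, $\partial_tX_\rho=-\varphi*(v\rho)=\theta-2\pi v\rho_s$, so $(\partial_t+v\partial_x)X_\rho=\theta$. By Lemma 1(b,c), flights are weakly continuous. Hence so are all protocols.

**Lemma 3.** *If states $\rho_k$ converge weakly to a state $\sigma$ and $M_{\rho_k}\to M_\sigma$ pointwise, then the convergence is strong.*

*Proof.* The functions $X_{\rho_k}$ converge pointwise to $X_\sigma$. They are monotone in $x$ and uniformly Lipschitz in $\theta$, so the convergence is locally uniform. Hence $f_k=\Phi\rho_k$ converges to $f=\Phi\sigma$ against bounded continuous functions. By (10), $\int f_k^2=4\pi\int_0^1M_{\rho_k}\to\int f^2$. Thus $f_k\to f$ in $L^2$, and by tightness in $L^1$.

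Choose $\tilde f\in C_c$ with values in $[0,1]$, supported in $|\theta|\le\Lambda$, with $\|f-\tilde f\|_1\le C\Lambda^{-2}$. Put $\tilde n=\tilde f(X_\sigma,\theta)$. Changing variables and using the locally uniform convergence gives

$$\|\rho_k-\tilde n\rho_{k,s}\|_1+\|\sigma-\tilde n\sigma_s\|_1\le C\Lambda^{-2}+o(1).$$

So $d_k=\rho_k-\sigma$ satisfies $\|d_k-\tilde n\,(a*d_k)\|_1\le C\Lambda^{-2}+o(1)$. By (8), $\limsup\|d_k\|_1\le C/\Lambda$, and $\Lambda$ is arbitrary. Since the second moments converge, Scheffé's lemma gives strong convergence. ∎

## IV. Steering the gas

Call $\sigma$ *reachable* from $\rho$ if it is a weak limit of states $P_k\rho$. Weak limits of reachable states are reachable. By continuity of protocols, reachability is transitive, and durations add. We may also use any measurable kick with $|u(x)|\le C(1+|x|)$, because $C_c^\infty$ is dense in $L^2$ of the position marginal.

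### IV.1. Majorization is necessary

Kicks conserve $M_\rho$, since they commute with convolution in $\theta$. Flights conserve it by (10). The same holds for classical solutions of (3) in any potential, whenever their characteristics are complete [14]. Indeed, $\rho_s$ obeys the same continuity equation as $\rho$, so $\rho-\nu\rho_s$ does too.

Next, $M_\rho(\nu)$ is the supremum of $\int\chi(\rho-\nu\rho_s)$ over $\chi\in C_c$ with $0\le\chi\le1$. It is therefore convex and weakly lower semicontinuous in $\rho$. It also satisfies $|M_\rho-M_\sigma|\le2\|\rho-\sigma\|_1$. This proves both "only if" statements of Theorem 1.

By Lemma 3, the "if" statement in part 2 follows from that in part 1. The rest of this section proves the latter.

### IV.2. Free fermions

We first treat free flights $(\xi,\eta)\mapsto(\xi+t\eta,\eta)$ and kicks $\eta\mapsto\eta+u(\xi)$. The remarks above on reachability apply to them as well. The following lemma combines permutations of a grid, as in [12], with the classical link between majorization and rearrangements [20]. We prove it because we need control of second moments.

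**Lemma 4.** *Let $f,g\in\mathcal F$ have equal integrals, with $\int(g-\nu)_+\le\int(f-\nu)_+$ for all $\nu\in(0,1)$. Then $g$ is reachable from $f$ by free flights and kicks.*

*Proof.* A unit flight, the kick $u=-\xi$ and another unit flight give the rotation $(\xi,\eta)\mapsto(\eta,-\xi)$, which has order four. Fix a square grid. A step-function kick shifts one column by one cell. Conjugating by the rotation, we can also shift one row by one cell.

The commutator of a row shift and a column shift is a 3-cycle of the cells $(i,j),(i+1,j),(i,j+1)$. These triples overlap in a connected way, so the 3-cycles generate all even permutations of finitely many cells. Dividing each cell into four makes any permutation even. Thus every finite permutation of cells is available.

Tile $Q=[-R,R]^2$ by cells of side $h$. Let $y,y'$ be the vectors of cell masses of $f,g$, let $f_h$ be the cell average of $f$, and put

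$$\kappa=h+\int_{Q^c}(f+g)+\|f-f_h\|_{L^1(Q)}.$$

We have $\sup_{|S|\le A}\int_Sf=\min_{0\le\nu\le1}[\nu A+\int(f-\nu)_+]$, and likewise for $g$. So the sum of the $i$ largest entries of $y'$ exceeds the corresponding sum for $y$ by at most $\kappa$. The total sums differ by at most $\kappa$. Summation by parts gives

$$\chi\cdot y'\le\max_\pi\chi\cdot\pi y+3\kappa\qquad\text{whenever }|\chi|_\infty\le1,$$

where $\pi$ runs over permutations. By the separation theorem, some convex combination $\sum t_i\pi_iy$ lies within $4\kappa$ of $y'$ in $\ell^1$, with rational $t_i$.

Subdivide all cells in the same way, and let $\pi_i$ act on a fraction $t_i$ of the subcell positions. The resulting rearrangement $\hat f$ equals $f$ outside $Q$, and its cell masses lie within $5\kappa$ of $y'$. For a bounded Lipschitz $\chi$, or for $\chi=|z|^2$, and $R\ge1$,

$$\Big|\int\chi(\hat f-g)\Big|\le C_\chi\Big[\int_{Q^c}(1+|z|^2)(f+g)+R^2\kappa+Rh\Big].$$

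The right side vanishes as $h\to0$ and then $R\to\infty$, because $R^2\le|z|^2$ on $Q^c$. ∎

### IV.3. Dynamical fermionization and its reversal

A long expansion turns the momentum distribution into the rapidity distribution [9]. A subsequent harmonic kick is the basis of delta-kick cooling, studied for the Tonks-Girardeau gas in [21]. We use this pair of operations to convert the entire phase-space distribution into a free one.

**Expansion.** Take a configuration $(x,\theta)$ of $\rho$ and put $X=x+B[x,\theta]$. Apply a flight of duration $L$, ending at $x_L$, and then the kick $u(x)=-x/L$. Describe the result by the *dilute coordinates* $\xi=x/L$ and $\eta=L\theta$. By (11),

$$\xi=\theta+\frac{X-B[x_L,\theta]}{L},\qquad\eta=B[x_L,\theta]-X,$$

where $\theta$ is the original rapidity. Since $B[x_L,\theta]=B[\xi,\theta]$, Lemma 1(b) gives

$$(\xi,\eta)\to(\theta,\;B[\theta,\theta]-X)\quad\text{in }L^2\text{ as }L\to\infty.$$

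Write $f_+/2\pi$ for the law of this limit. As $B[\theta,\theta]$ is a function of $\theta$ alone, $f_+$ is an area-preserving rearrangement of $\Phi\rho$.

**Manipulation.** The kick $u(x/L)/L$ acts exactly as $\eta\mapsto\eta+u(\xi)$. By (11), a flight of duration $L^2t$ changes $\xi$ by $t\eta$, up to an error of at most $2N/cL$. Every fixed free protocol is therefore reproduced as $L\to\infty$.

**Compression.** Let $\sigma\prec\rho$. Take a configuration $(\tilde x,\tilde\theta)$ of $\sigma$ and put $\tilde X=\tilde x+B[\tilde x,\tilde\theta]$. Let $f_-/2\pi$ be the law of $(-\tilde\theta,\;\tilde X+B[\tilde\theta,\tilde\theta])$. Then $f_-$ is an area-preserving rearrangement of $\Phi\sigma$.

By (10), Lemma 4 applies to $f_+$ and $f_-$. A diagonal choice gives $L_k\to\infty$ and states reachable from $\rho$ whose dilute coordinates, suitably labelled, satisfy

$$(\xi_k,\eta_k)\to(-\tilde\theta,\;\tilde X+B[\tilde\theta,\tilde\theta])\quad\text{in }L^2.$$

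Apply the kick $-x/L_k$ and then a flight of duration $L_k$. The new rapidity is $\theta_k=\eta_k/L_k-\xi_k$, which tends to $\tilde\theta$. By (11) and Lemma 1(b), the final position $x_k$ obeys

$$x_k+B[x_k,\theta_k]=\eta_k+B[\xi_k,\theta_k]\to\tilde X+B[\tilde\theta,\tilde\theta]+B[-\tilde\theta,\tilde\theta]=\tilde X.$$

Lemma 1(c) gives $x_k\to\tilde x$. Hence $\sigma$ is reachable from $\rho$. These protocols are slow, and it remains to shorten them.

### IV.4. Fast transport

The scattering shift $\varphi$ vanishes at large relative rapidity. Pieces of the gas can therefore be passed through each other.

**Lemma 5.** *Cut the line into finitely many intervals $I_j$, and suppose that the translates $I_j+b_j$ have disjoint interiors. The state obtained by translating the part of $\rho$ over each $I_j$ by $b_j$ is reachable in arbitrarily short time.*

*Proof.* After an arbitrarily small change of the $b_j$, they are distinct and the translates are more than $4\beta$ apart for some $\beta>0$. Kick by $Kb_j$ on $I_j$. Fly for a time $1/K$. Then kick by $-Kb_j$ on the $2\beta$-neighbourhood of $I_j+b_j$, and by zero elsewhere.

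Let $B_j$ be the functional $B$ restricted to the labels that start in $I_j$. For these labels, with $\theta$ the original rapidity and $x'$ the final position, (11) reads

$$(x'-b_j)+B_j[x'-b_j,\theta]=x+B_j[x,\theta]+\theta/K+e.$$

Here $e$ comes from the other intervals, and $|e|\le2N/c$.

Fix $\zeta<\min(\beta/2,\ \min_{i\ne j}|b_i-b_j|/4)$. Then $e\to0$ uniformly on $\{|\theta|\le\zeta K\}$ as $K\to\infty$. Indeed, labels from other intervals that also lie in this set have relative rapidity of order $K$, and the remaining labels have vanishing mass.

Put $d=x'-b_j-x$. Lemma 1(a) with $\Gamma(d)=d^2$ gives $d\to0$ in $L^2$. With $\Gamma(d)=(|d|-\beta)_+^2$ it gives, for large $K$,

$$\int(|d|-\beta)_+^2\le\int_{|\theta|>\zeta K}\Big(\frac{|\theta|}K+\frac{2N}c\Big)^2=o(K^{-2}).$$

So only a mass $o(K^{-2})$ receives a wrong final kick. The error in that kick is $O(K)$, so the rapidities also converge in $L^2$. ∎

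### IV.5. Miniature copies

GHD is invariant under a common rescaling of $x$ and $t$. We exploit this by splitting the gas into $p$ small copies of itself, processing them in parallel, and reassembling them.

Fix a protocol $P$ of duration $t_P$ and an integer $p$. Divide $[-R,R]$ into $p$ equal windows with centres $x_r$. Define $J(x)=p(x-x_r)$ on window $r$, and $J(x)=x$ for $|x|>R$. The map $J$ preserves Lebesgue measure. The function $|J|$ is continuous and $p$-Lipschitz. We let $J$ act on the position variable and write $J_\#$ for the image of a density.

**Splitting and reassembling.** Cut $[-R,R]$ into $pk$ equal slices. Let $\iota_k$ move slice number $ip+r$ to place $i$ in window $r$, for $0\le i<k$ and $0\le r<p$. Then $|J(\iota_k(x))-x|\le2R/k$. It follows that, for every state $\sigma$,

$$\sigma\circ\iota_k\to J_\#\sigma,\qquad\sigma\circ\iota_k^{-1}\to\sigma\circ J\qquad\text{weakly}.$$

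The first limit is immediate. The second holds in $L^1$: this is clear for $\sigma\in C_c$, and it extends by density since all the maps preserve measure. The rapidity marginal and the part outside $[-R,R]$ are unchanged, so second moments converge as well.

Both limits are states, because the condition $0\le\sigma\le\sigma_s$ is convex and local in $x$. By Lemma 5, both are reachable from $\sigma$ in arbitrarily short time.

**Parallel processing.** Form $P_R$ from $P$ by replacing each kick $u$ by $u\circ J$ and each flight time $t$ by $t/p$. We claim that

$$J_\#P_R(\rho\circ J)\to P\rho\quad\text{weakly as }R\to\infty.\tag{12}$$

Label $\rho\circ J$ by pairs $(z,r)$, with measure $\rho(z)\,dz/p$ on each copy $r$. The initial position is $x_r+x/p$ if $|x|\le R$, and $x$ otherwise. After $i$ steps of $P_R$, write the position on copy $r$ as $x_r+\xi_i/p$ and the rapidity as $\theta_i$.

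Initially $|\xi_0|\le2p|x|$, and $\xi_0=x$ once $R\ge|x|$. The kicks are bounded, and (11) bounds the displacement in each flight. Hence

$$|\xi_i|+|\theta_i|\le C(1+|z|),$$

with $C$ independent of $R$. Each label thus remains in its own window once $R$ is large enough.

We show by induction that $(\xi_i,\theta_i)$ converges in $L^2$, on each copy, to the configuration produced by the first $i$ steps of $P$. For a kick this follows from $J(x_r+\xi/p)=\xi$ inside the window, with dominated convergence. For a flight, multiply (11) by $p$. On copy $r$ this gives

$$\xi'+B[\xi',\theta]=\xi+B[\xi,\theta]+\theta t+e,$$

where $B$ is now formed with the measure $\rho\,dz$ on that copy alone. The bounded term $e$ comes from the other copies. Two fixed labels in different copies have the same order before and after the flight once $R$ is large. So $e\to0$ pointwise, and Lemma 1(b,c) completes the induction step.

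Finally, $|J(x_r+\xi/p)|\le|\xi|$, so dominated convergence gives (12).

Thus $P\rho$ is reachable in any time exceeding $t_P/p$, and $p$ is arbitrary. By Section IV.3, every $\sigma\prec\rho$ is a weak limit of such states $P\rho$. This completes the proof of Theorem 1. ∎

## V. Passive states

### V.1. The generalized Yang-Yang equation

Let $\mu\in L^2(0,\nu_0)$. The function $G_\mu$ is nonincreasing and 1-Lipschitz, and it vanishes at $+\infty$. With $\psi=w-\varepsilon$, equation (5) becomes $\psi=a*G_\mu(w-\psi)$.

**Existence.** Since $\int a\,\theta^2=\infty$, we can choose $\Psi$ such that

$$\int a(\theta)\min(\Psi,\theta^2/2)\,d\theta\ge G_\mu(0)=\int\mu_+.$$

We have $G_\mu(w-\Psi)\le G_\mu(0)+(\Psi-\theta^2/2)_+$. The convolution of the right side with $a$ is largest at $\theta=0$, where it is at most $\Psi$. Iteration from $\psi=0$ therefore increases to a solution with $0\le\psi\le\Psi$.

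**Uniqueness.** At fixed $x$, every bounded solution is continuous and vanishes as $|\theta|\to\infty$. The difference $d$ of two solutions obeys $|d|\le a*|d|$. This is impossible at a positive maximum of $|d|$, so $d=0$.

The solutions are uniformly Lipschitz in $\theta$. Compactness and uniqueness then show that $\varepsilon$ is continuous in $z$ and depends continuously on $\mu$. It is also real analytic and nonconstant in $\theta$, so its level sets have measure zero.

**The state $\sigma^\mu$.** Its occupation is at most $\bar n(\theta)=|\{\nu:\mu(\nu)+\Psi>\theta^2/2\}|$. Since $\bar n\le1$ and $\bar n$ vanishes at infinity, $\gamma=\sup a*\bar n<1$. The equation $\sigma_s=1/2\pi+a*(n\sigma_s)$ therefore has a bounded solution given by its Neumann series. No other state has this occupation, since a difference $d=n\,(a*d)$ obeys $\|d\|_1\le\gamma\|d\|_1$.

The growth assumption on $U$ gives $\|\sigma^\mu\|<\infty$ and $\mathcal P[\mu]<\infty$. Since $\varepsilon\le w$, it also gives

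$$\mathcal P[\mu]\ge\|\mu_+\|_2^2/C-C.\tag{13}$$

Put $m^\mu(\nu)=\int_{\{\varepsilon<\mu(\nu)\}}\sigma^\mu_s\,dz$. Suppose that $\mu_k\to\mu$ almost everywhere, with a common bound in $L^2$ that dominates all $|\mu_k|$. The estimates above are then uniform, and the level sets of $\varepsilon$ are null. Dominated convergence gives

$$\sigma^{\mu_k}\to\sigma^\mu\ \text{strongly},\qquad m^{\mu_k}\to m^\mu\ \text{in }L^1.\tag{14}$$

### V.2. The least accessible energy

A *layering* of a state $\sigma$ is a family $0\le\sigma_\nu\le\sigma_s$ with $\int_0^{\nu_0}\sigma_\nu\,d\nu=\sigma$. Let $m(\nu)=\int\sigma_\nu\,dz$. If the occupation of $\sigma$ is at most $\nu_0$, the layers $\mathbf 1_{\{n>\nu\}}\sigma_s$ have masses $m_\sigma$.

The symmetry of $a$ gives $\int G_\mu(\varepsilon)\,(a*\sigma)=\int\psi\sigma$. Hence every layering satisfies

$$\int\mu m\,d\nu-E[\sigma]=\iint(\mu-\varepsilon)\sigma_\nu-\int\psi\sigma\le\int G_\mu(\varepsilon)\sigma_s-\int\psi\sigma=\mathcal P[\mu].\tag{15}$$

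Equality holds exactly when $\sigma_\nu=\mathbf 1_{\{\varepsilon<\mu(\nu)\}}\sigma_s$ almost everywhere. This forces $\sigma=\sigma^\mu$, and that state attains equality with $m=m^\mu$.

Applying (15) first to all nonnegative $\mu\in L^2$ shows that $m\in L^2$. Thus $\mathcal P$ is a supremum of continuous affine functionals, and it is weakly lower semicontinuous on $L^2$.

**A maximizer exists.** Consider $\int\mu m_\rho-\mathcal P[\mu]$. By (13), $\|\mu_+\|_2$ is bounded along a maximizing sequence, so one $\Psi$ serves for the whole sequence. Since $\varepsilon\ge-\Psi$, replacing $\mu$ by $\max(\mu,-\Psi)$ leaves $\mathcal P$ unchanged and does not lower $\int\mu m_\rho$. The sequence is then bounded in $L^2$, and a weak limit point $\mu$ is a maximizer.

**It matches the spectrum.** Let $\chi$ be bounded and $t>0$. Maximality, followed by (15) for the state $\sigma^{\mu+t\chi}$, gives

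$$t\int\chi m_\rho\le\mathcal P[\mu+t\chi]-\mathcal P[\mu]\le t\int\chi\,m^{\mu+t\chi}.$$

Divide by $t$, let $t\to0$ and use (14). As $\chi$ is arbitrary, $m^\mu=m_\rho$, which is (6).

The function $e\mapsto\int_{\{\varepsilon<e\}}\sigma_s^\mu$ is continuous, and strictly increasing where it is positive. The spectrum $m_\rho$ is positive, nonincreasing and right-continuous on $(0,\nu_0)$. So $\mu$ is nonincreasing and right-continuous, after a change on a null set. The occupation of $\sigma^\mu$ therefore exceeds $\nu$ exactly where $\varepsilon<\mu(\nu)$. Hence $\rho_*:=\sigma^\mu$ has spectrum $m_\rho$.

**It minimizes the energy.** Let $\sigma\prec\rho$. Its occupation is at most $\nu_0$, and $\int_0^\nu m_\sigma\ge\int_0^\nu m_\rho$, with equality at $\nu_0$. Since $\mu$ is nonincreasing and bounded below, the layer-cake formula gives $\int\mu m_\sigma\ge\int\mu m_\rho$. By (15),

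$$E[\sigma]\ge\int\mu m_\sigma-\mathcal P[\mu]\ge\int\mu m_\rho-\mathcal P[\mu]=E[\rho_*].\tag{16}$$

Equality forces $\sigma=\rho_*$. Theorem 1 shows that $E[\rho_*]$ is approached within any prescribed time. This proves Theorem 2. ∎

### V.3. Stability

The argument follows the energy-Casimir strategy of fluid and plasma theory [22]. Let $\rho_k\to\rho_*$ strongly, and let $\sigma_k\prec\rho_k$ with $E[\sigma_k]\le E[\rho_k]$. We must show that $\sigma_k\to\rho_*$ strongly.

The $\sigma_k$ have bounded second moments. Apply (9) to $d(\theta)=\int_I\sigma_k\,dx$ for measurable sets $I$. This shows that the position marginals are uniformly integrable. So are the $\sigma_k$, because

$$\sigma_k\le\frac1{2\pi}+\frac1{\pi c}\int\sigma_k\,d\theta.$$

By the Dunford-Pettis theorem, any subsequence has a further subsequence converging against bounded functions to a state $\sigma$. Lower semicontinuity gives $\sigma\prec\rho_*$ and $E[\sigma]\le E[\rho_*]$. By Theorem 2, $\sigma=\rho_*$.

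The assumed upper bounds, together with lower semicontinuity, now give $E[\sigma_k]\to E[\rho_*]$ and $M_{\sigma_k}\to M_{\rho_*}$. Convergence of the energy makes the convergence weak in our sense, and Lemma 3 makes it strong.

For the last assertion of Theorem 3, it suffices to show that a strong limit of Gibbs states with $N>0$ is a Gibbs state. A Gibbs state has spectrum

$$m(\nu)\ge\frac{|\{w<\mu(\nu)\}|}{2\pi}\ge\frac{\mu(\nu)}{C}-C,$$

and $\int m=N$, $m(\nu)\le N/\nu$. Along the sequence, $\int\mu_+$ is therefore bounded, and $\mu(\nu)$ is bounded above for each $\nu$. So $\Psi$ is uniform, and $\mu(\nu)\ge-\Psi$ wherever $m(\nu)>0$. By convergence of $M$, the latter holds eventually on a fixed interval of $\nu$. Hence $(\mu_0,T)$ stays bounded, and (14) identifies the limit as a Gibbs state. ∎

For example, a passive state whose occupation takes only the values $0$ and $\nu_0<1$ is not a Gibbs state. No sufficiently small perturbation of it thermalizes.

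### V.4. Quantum Newton's cradle

A state of zero Yang-Yang entropy has $n\in\{0,1\}$, and so $M(\nu)=N(1-\nu)$. Any other state with the same $N$ has $M$ convex in $\nu$, with $M(0)=N$ and $M(1)=0$. A zero-entropy state therefore majorizes every state with the same particle number, and it can be steered weakly to any of them. Its passive state is the ground state $\rho_0$. In particular, all the excitation energy can be recovered from a cradle prepared by releasing a double-well ground state.

A Bragg-split cradle behaves differently. Following [9,14], model it by

$$\rho_B=\tfrac12\rho_0(x,\theta+\theta_B)+\tfrac12\rho_0(x,\theta-\theta_B),\qquad\theta_B>0.$$

Exactly one of the two terms is nonzero on a set of positive measure, and there $0<n<1$. So the spectrum of $\rho_B$ differs from that of $\rho_0$. By uniqueness in Theorem 2, its passive energy is strictly above $E[\rho_0]$. No protocol recovers this difference, whose value is given by (7).

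## VI. Conclusion and outlook

Particle number and the inequalities $M_\sigma\le M_\rho$ are the complete laws of state conversion for the Lieb-Liniger gas at the Euler scale. They determine the extractable work, and they can forbid thermalization even after coarse graining. These are theorems about equation (3). We have not derived (3) from the Hamiltonian (1), and diffusion and atom losses are not included. We close with three directions.

**(a) Limited resources.** Our protocols use large regions, strong kicks and fine spatial resolution. Theorem 1 gives no rate of convergence. The optimal work with bounded forces, or inside a fixed box, remains to be found.

**(b) Engines and batteries.** Summing the first inequality in (16) over several copies of a passive state shows that pooling the copies releases no work. For unrestricted unitary operations, only Gibbs and ground states have this property [23]. Euler-scale engines thus face a stricter bound than entropy alone imposes, and (7) supplies it for each isolated stroke.

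**(c) Internal degrees of freedom.** The Yang-Gaudin and $SU(w)$ gases have several quasiparticle species, while a scalar potential couples only to the charge. Their reachable states are an open problem.
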